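# Kaluza-Klein model with incompressible perfect fluid: exact absence of the fifth force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We seek a Kaluza-Klein model in which pressureless masses generate no fifth force and acquire no pressure in the external space. The known examples achieve this only to first order in the field of a static mass, and only with a fine-tuned background fluid. We use instead a fluid that is incompressible along the $d$-dimensional internal space, described by a $d$-form of fixed norm. First, for arbitrary matter smeared over the internal space, the full non-linear equations are equivalent to four-dimensional General Relativity. The black-brane tension arises automatically, with no tuning of the equation of state. Second, the Minkowski and de Sitter vacua have no ghosts or tachyons, to all Kaluza-Klein levels, on $S^2,\dots,S^5$ and on a quotient of the sphere in every odd dimension $d\ge3$. Third, every other one-component perfect fluid either produces a fifth force or is unstable. In particular, the previously proposed non-linear fluid is unstable for all values of its parameters. The price is an infinite speed of sound along the internal space.

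## 1 Introduction

A theory with extra dimensions [1] must pass the gravitational tests in the Solar system, and the simplest Kaluza-Klein models fail them. A pressureless mass changes the volume of a Ricci-flat internal space, and the resulting fifth force moves the parameterized post-Newtonian (PPN) parameter $\gamma$ far from 1 [2]. The volume stays fixed if the mass has the internal pressure of a black brane, equal to $-1/2$ of its energy density [3], but it is not clear why ordinary matter should have such tension. The same condition appears in cosmology [4]. In five-dimensional brane models, a stabilization mechanism is known to supply the required pressure at low energies [5].

For a spherical internal space supported by a background fluid, the fifth force becomes a Yukawa force [6]. It does not vanish, and the fluid forms a coat around the mass with relativistic pressure in the external space [7]. Eingorn, Fakhr and Zhuk removed both effects by tuning a multicomponent fluid [7]. Yalçınkaya and Zhuk did so in six dimensions with a single non-linear fluid whose external speed of sound is tuned to zero [8]. In their model $\gamma=1$, and the coat gives a pressureless mass an effective tension. Canay, Eingorn and Zhuk then showed that this solution has no non-trivial counterpart in $f(R)$ gravity with $f''\neq0$ on the background [9]. All these constructions concern a static source at first order.

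Can these properties hold exactly, for arbitrary sources, in a stable model without such tuning? We show that they can, and that among one-component perfect fluids there is only one way to obtain them. The fluid must have fixed energy density and external pressure, while its internal pressure is a Lagrange multiplier.

The action we use is the mimetic $p$-form action, introduced for four-dimensional cosmology by Gorji et al. [10] following Chamseddine and Mukhanov [11]. Here it replaces the flux term of a Freund-Rubin compactification [12]. At linear order, the corresponding limit of infinite stiffness can be taken formally in the formulas of [7, 8]. To our knowledge, the exact reduction, the spectrum and the uniqueness result below are new.

In Section 2 we introduce the general fluid and the incompressible model. Section 3 gives the exact reduction to General Relativity, and Section 4 treats arbitrary linear perturbations of the vacuum. In Section 5 we exclude the other equations of state. Section 6 summarizes the results and their limitations.

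## 2 Background and perturbed models

We set $c=1$ and use the signature $(-,+,\dots,+)$. Spacetime is $M_4\times M_d$ with $d\ge2$. Indices $A,B$ cover all dimensions, $\mu,\nu$ the external ones and $m,n$ the internal ones. The internal space is a closed, connected, oriented Einstein manifold with metric $\sigma_{mn}$, volume $V$ and Ricci tensor $K\sigma_{mn}$, where $K>0$. For a sphere of radius $a$, $K=(d-1)/a^2$. The Einstein equation is

$$G_{AB}+\kappa\Lambda g_{AB}=\kappa\,(T_{AB}+\hat T_{AB}), \tag{1}$$

where $T_{AB}$ describes the background fluid and $\hat T_{AB}$ the gravitating matter. The two interact only through gravity.

Except in Section 4, all fields are smeared over $M_d$, as in [7, 8]:

$$ds^2=g_{\mu\nu}(x)\,dx^\mu dx^\nu+e^{2\psi(x)/d}\sigma_{mn}\,dy^m dy^n , \tag{2}$$

$$T_{\mu\nu}=(\varepsilon+p_0)u_\mu u_\nu+p_0\,g_{\mu\nu},\qquad T^m_n=p_1\delta^m_n . \tag{3}$$

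The radion $\psi$ is responsible for the fifth force. Matter has arbitrary components $\hat T_{\mu\nu}(x)$, with four-dimensional trace $\hat T$, and an internal pressure $\hat p_1(x)$. For dust of density $\hat\rho$, $\hat T=-\hat\rho$ and $\hat p_1=0$.

Conservation of (3) gives

$$u^\mu\partial_\mu\varepsilon+(\varepsilon+p_0)\nabla_\mu u^\mu+(\varepsilon+p_1)\,u^\mu\partial_\mu\psi=0, \tag{4}$$

$$(\varepsilon+p_0)u^\mu\nabla_\mu u_\nu+(\delta^\mu_\nu+u^\mu u_\nu)\left[\partial_\mu p_0+(p_0-p_1)\partial_\mu\psi\right]=0. \tag{5}$$

The internal components of the trace-reversed Eq. (1) read

$$Ke^{-2\psi/d}-\frac{\Box\psi+(\partial\psi)^2}{d}=\frac{\kappa}{d+2}\left(\varepsilon-3p_0+2p_1+2\Lambda-\hat T+2\hat p_1\right). \tag{6}$$

A bar denotes background values. A flat background with $\psi=0$ and no matter requires

$$\bar\varepsilon+\bar p_0=0,\qquad \kappa(\bar\varepsilon+\Lambda)=\frac{dK}{2},\qquad \kappa(\bar\varepsilon+\bar p_1)=K. \tag{7}$$

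By an equation of state we mean a $C^1$ curve $\tau\mapsto(\varepsilon,p_0,p_1)$ that passes through the background at $\tau=0$ and has a non-zero tangent $(e,\pi_0,\pi_1)$. When $e\ne0$, the parameters of [8] are $\omega_0=\pi_0/e$ and $\omega_1=\pi_1/e$. We also define

$$\Sigma=\frac{d}{d+2}\,(e-3\pi_0+2\pi_1).$$

For static dust and perturbations that vanish at infinity, Eqs. (5) and (6) give, to first order,

$$\kappa\pi_0\tau=K\psi,\qquad -(\Delta_3+2K)\psi=\kappa\Sigma\tau+\frac{\kappa d}{d+2}\,\hat\rho . \tag{8}$$

Hence $\psi=0$ is compatible with $\hat\rho\neq0$ only if

$$\pi_0=0,\qquad (e+2\pi_1)\,\tau=-\hat\rho . \tag{9}$$

For $d=2$ and $e\neq0$ this is the solution of [8]. Eq. (9) also allows $e=0$, a case that cannot be written in the form $p_1=p_1(\varepsilon)$ with finite slope.

To realize this case covariantly, we take a $d$-form $F$, locally equal to $\mathrm dC$, a Lagrange multiplier $w$, and the action

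$$S=\int d^{4+d}x\sqrt{-g}\left[\frac{R}{2\kappa}-\Lambda-\frac w2\,(X-1)\right]+\hat S,\qquad X=\frac{1}{d!}F_{A_1\dots A_d}F^{A_1\dots A_d}. \tag{10}$$

The matter action $\hat S$ contains neither $C$ nor $w$. Variation gives Eq. (1) together with

$$X=1,\qquad \mathrm d(w*F)=0,\qquad T_{AB}=\frac{w}{(d-1)!}F_{AA_2\dots A_d}F_B{}^{A_2\dots A_d}. \tag{11}$$

A smeared flux is proportional to the volume form $\Omega$ of $\sigma_{mn}$, and $\mathrm dF=0$ makes the coefficient constant. We fix the scale of $\sigma_{mn}$ so that $F=\Omega$. Then, for any metric $g_{AB}$,

$$X=\det(g^{mn})\det(\sigma_{mn}),\qquad T_{AB}=w\,q_{AB}. \tag{12}$$

The only non-zero components of $q_{AB}$ are $q_{mn}$, which form the inverse of the matrix $g^{mn}$. On the metric (2), this is the fluid (3) with $\varepsilon=p_0=0$ and $p_1=w$; a constant value of $\varepsilon=-p_0$ can be absorbed in $\Lambda$. We call this fluid *incompressible*.

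## 3 Exact solution of the Einstein equation

On the metric (2), $X=e^{-2\psi}$, so the constraint gives $\psi=0$. The form $*F$ is then the volume form of $M_4$, up to sign. Therefore $\mathrm d(w*F)=0$ holds for every function $w(x)$.

The Einstein tensor of the product metric has no mixed components, and

$$G^\mu_\nu={}^{(4)}G^\mu_\nu-\frac{dK}{2}\,\delta^\mu_\nu,\qquad G^m_n=-\frac12\left[{}^{(4)}R+(d-2)K\right]\delta^m_n .$$

The fluid does not contribute to the external components of (1), which become

$${}^{(4)}G_{\mu\nu}+\Lambda_4\,g_{\mu\nu}=8\pi G_N\,V\hat T_{\mu\nu},\qquad \Lambda_4=\kappa\Lambda-\frac{dK}{2},\qquad 8\pi G_N=\frac\kappa V . \tag{13}$$

Here $V\hat T_{\mu\nu}$ is the four-dimensional energy-momentum tensor. Since $\psi=0$, the conservation law of matter also takes its four-dimensional form. The trace of (13) is ${}^{(4)}R=4\Lambda_4-\kappa\hat T$, so the internal components of (1) reduce to

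$$w=\bar w+\frac12\hat T-\hat p_1,\qquad \kappa\bar w=K-\Lambda_4 . \tag{14}$$

This equation determines $w$ and places no restriction on the metric or the matter. No field equations remain, and we have shown the following.

**Result 1.** *For any $\Lambda$ and any smeared matter, the smeared solutions of the model (10) with flux $V$ are exactly the products of $(M_d,\sigma)$ with solutions of the four-dimensional Einstein equation (13). The multiplier is given by (14).*

Thus $\gamma=\beta=1$, and all the other PPN parameters take their values in General Relativity. The agreement is equally exact for relativistic stars, binary systems, gravitational waves and cosmology.

The fluid adds nothing to the energy density or the external pressure of a body. The gravitating mass therefore equals the bare one, whereas in [8] it is rescaled by $2\omega_1/(1+2\omega_1)$. The total excess of internal pressure is

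$$p_{1\,\mathrm{eff}}=\hat p_1+w-\bar w=\frac12\hat T , \tag{15}$$

whatever the bare value $\hat p_1$. For dust, $p_{1\,\mathrm{eff}}=-\hat\rho/2$, which is the black-brane tension. It is the reaction force of the constraint, like the pressure in an ordinary incompressible liquid.

## 4 Solution of the perturbed Einstein equation

We now drop the smearing assumption and consider arbitrary perturbations of the vacuum. The external space is Minkowski or de Sitter space with $0\le\Lambda_4<K$, so that $\bar w>0$.

With $w=\bar w+\delta w$, the Lagrangian in (10) becomes

$$\left[\frac{R}{2\kappa}-\left(\Lambda-\frac{\bar w}{2}\right)-\frac{\bar w}{2}X\right]-\frac{\delta w}{2}(X-1).$$

The bracket is the Freund-Rubin Lagrangian. The quadratic action is therefore the Freund-Rubin one, restricted by the linear constraint $\delta X=0$. The Freund-Rubin action splits into independent sectors under the Hodge decomposition on $M_d$ [13]. The constraint involves only $h^m_m$, where $h_{AB}=\delta g_{AB}$, and the purely internal component of $\delta F$. It thus affects only the scalar sector, defined below.

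The unaffected sectors are known [13]. All harmonics are taken with unit norm.

- A transverse traceless tensor on $M_d$ with Lichnerowicz eigenvalue $\lambda_L$ gives a scalar with positive kinetic term and squared mass $\lambda_L-2K$.
- A co-closed one-form with Hodge eigenvalue $\lambda_V$, which always obeys $\lambda_V\ge2K$, gives two vectors. One, $W_\mu$, comes from the metric and the other, $U_\mu$, from $C$. In terms of their field strengths $W_{\mu\nu}$ and $U_{\mu\nu}$,
$$4\kappa\mathcal L=-\tfrac12W_{\mu\nu}^2-(\lambda_V-2K)W_\mu^2-(K-\Lambda_4)\left[U_{\mu\nu}^2+2\big(\sqrt{\lambda_V}\,U_\mu-W_\mu\big)^2\right].$$
The kinetic terms have the correct sign, and the mass matrix is non-negative.
- The remaining components of $C$ do not mix with the metric. They are free form fields whose squared masses are Hodge eigenvalues, and they are not ghosts because $\bar w>0$.

The scalar sector is built from eigenfunctions $Y$ with $\nabla^m\nabla_mY=-\lambda Y$. For $\lambda=0$, the fixed flux and the constraint give $h^m_m=0$. Only the massless graviton remains, and there is no radion.

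For $\lambda>0$, the sector consists of $h_{\mu\nu}\propto Y$, $h_{\mu m}\propto\nabla_mY$, the two structures $\sigma_{mn}Y$ and $\nabla_m\nabla_nY$ in $h_{mn}$, and $\delta C\propto *_d\,\mathrm dY$. A diffeomorphism along $\nabla^mY$ removes $\delta C$, and an external one proportional to $Y$ removes $h_{\mu m}$. Both steps are algebraic and fix the gauge completely, so they can be made in the action. The constraint becomes $h^m_m=0$, and we are left with

$$h_{\mu\nu}=H_{\mu\nu}(x)Y,\qquad h_{mn}=2E(x)Y_{mn},\qquad Y_{mn}=\nabla_m\nabla_nY+\frac\lambda d\,\sigma_{mn}Y . \tag{16}$$

On an Einstein space, the Lichnerowicz operator gives $\Delta_LY_{mn}=\lambda Y_{mn}$. Moreover,

$$\nabla^nY_{mn}=-\nu\nabla_mY,\qquad \int_{M_d}Y_{mn}Y^{mn}=\lambda\nu,\qquad \nu=\frac{d-1}{d}\lambda-K . \tag{17}$$

Hence $\nu\ge0$. When $\nu=0$, as for the $\ell=1$ harmonics of the sphere, $Y_{mn}$ vanishes and the field $E$ is absent.

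By (12) and (14), the vacuum equation at $w=\bar w$ is $R_{AB}=\Lambda_4g_{AB}+(K-\Lambda_4)q_{AB}$. Define

$$\mathcal R_{AB}=\delta R_{AB}-\Lambda_4h_{AB}-(K-\Lambda_4)\,\delta q_{AB},$$

where $\delta q_{mn}=h_{mn}$ and the other components of $\delta q_{AB}$ vanish. The perturbation $\delta w$ enters the quadratic action only through $\delta w\,h^m_m=0$, so

$$4\kappa\mathcal L=-\int_{M_d}\left(h^{AB}-\tfrac12g^{AB}h\right)\mathcal R_{AB}. \tag{18}$$

We use $2\delta R_{AB}=\Delta_Lh_{AB}+2\nabla_{(A}\nabla^Ch_{B)C}-\nabla_A\nabla_Bh$. With $H=H^\mu_\mu$, this gives

$$\mathcal R_{\mu\nu}=\left(r_{\mu\nu}+\tfrac\lambda2H_{\mu\nu}\right)Y,\qquad \mathcal R_{mn}=(-\Box+\lambda-2K)E\,Y_{mn}-\left(2\nu E+\tfrac12H\right)\nabla_m\nabla_nY,$$

where $r_{\mu\nu}$ is the linearization of ${}^{(4)}R_{\mu\nu}-\Lambda_4g_{\mu\nu}$ evaluated on $H_{\mu\nu}$. Substitution in (18), with the help of (17), yields

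$$4\kappa\mathcal L=-H^{\mu\nu}\mathcal F_{\mu\nu}[H]+2\lambda\nu\,EH+2\lambda\nu\,E\,(\Box-\lambda+2K+2\nu)E . \tag{19}$$

Here

$$\mathcal F_{\mu\nu}[H]=r_{\mu\nu}-\tfrac12g_{\mu\nu}r+\tfrac\lambda2\left(H_{\mu\nu}-g_{\mu\nu}H\right)$$

is the self-adjoint Fierz-Pauli operator with squared mass $\lambda$.

To remove the mixing term, put $P_{\mu\nu}=g_{\mu\nu}E+(2/\lambda)\nabla_\mu\nabla_\nu E$. The second term of $P_{\mu\nu}$ is pure gauge and does not contribute to $r_{\mu\nu}$. The first gives $r_{\mu\nu}-\frac12g_{\mu\nu}r=-\nabla_\mu\nabla_\nu E+g_{\mu\nu}(\Box+\Lambda_4)E$. The derivatives cancel against those in the mass term, and

$$\mathcal F_{\mu\nu}[P]=-\tfrac12(3\lambda-2\Lambda_4)\,g_{\mu\nu}E .$$

The shift $H_{\mu\nu}=\tilde H_{\mu\nu}-2\lambda\nu P_{\mu\nu}/(3\lambda-2\Lambda_4)$ therefore completes the square:

$$4\kappa\mathcal L=-\tilde H^{\mu\nu}\mathcal F_{\mu\nu}[\tilde H]+2\lambda\nu\,E\left[\Box-\lambda+2K+2\nu-\frac{2\nu(\Box+2\lambda)}{3\lambda-2\Lambda_4}\right]E .$$

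Inserting $\nu$ from (17), we find that the square bracket equals $Z(\Box-M^2)$, with

$$Z=\frac{(d+2)\lambda+2d(K-\Lambda_4)}{d\,(3\lambda-2\Lambda_4)},\qquad M^2=\lambda\,\frac{(d+2)\lambda-4dK+2(d-2)\Lambda_4}{(d+2)\lambda+2d(K-\Lambda_4)} . \tag{20}$$

Since $\nu\geq0$, we have $\lambda>K>\Lambda_4$. Hence $Z>0$, and the massive graviton satisfies the Higuchi condition $\lambda>2\Lambda_4/3$ for the absence of ghosts [14]. As a check, the limit $\bar w\to0$ gives $M^2=\lambda-2K$, the value for pure gravity [13].

On $S^d$, $\lambda a^2=\ell(\ell+d-1)$, and the field $E$ exists for $\ell\ge2$. The tensor modes have $(\lambda_L-2K)a^2=\ell(\ell+d-1)>0$ with $\ell\geq2$, and are absent for $d=2$. By (20), all $M^2$ are positive if and only if this is so for $\ell=2$, that is,

$$d^2-5d-2<(d-2)\Lambda_4a^2 .$$

This holds for all $0\le\Lambda_4<K$ when $d\le5$. For $\Lambda_4=0$ and $d=2,3,4,5$, the lowest values of $M^2a^2$ are $24/7$, $32/13$, $10/7$ and $12/31$. By comparison, the ordinary Freund-Rubin Minkowski vacuum on $S^d$ is stable only for $d=2,3$ [13].

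In higher odd dimensions the unstable harmonics can be projected out by a metacyclic group of the kind classified in [15]. Let $d+1=2l$ with $l\ge2$. Choose a prime $p\equiv1\pmod l$ and an integer $b$ of order $l$ modulo $p$, and put $\eta=e^{2\pi i/(4l)}$. On $\mathbb C^l$, with basis $v_0,\dots,v_{l-1}$, define

$$g_1v_j=e^{2\pi ib^j/p}v_j,\qquad g_2v_j=v_{j+1}\ \ (j<l-1),\qquad g_2v_{l-1}=\eta v_0 .$$

Then $g_2^{-1}g_1g_2=g_1^b$ and $g_2^l=\eta$, so the generated group $\Gamma$ consists of the elements $g_1^{s}g_2^{t}$. It acts freely on $S^d$:

- If $l$ divides $t$, the element is diagonal. Because $p$ and $4l$ are coprime, it has the eigenvalue 1 only if it is the identity.
- Otherwise, let $n=\gcd(t,l)$. The $(l/n)$-th power of the element is the scalar $\eta^{t/n}\neq1$, because the powers of $b^t$ sum to zero modulo $p$ over a period.

The group contains multiplication by $i$, so a non-constant invariant polynomial of degree below four must be a Hermitian form. The representation is irreducible, since $g_1$ has distinct eigenvalues and $g_2$ permutes its eigenlines cyclically. The form is thus a multiple of $|z|^2$, which is not harmonic. Consequently, on $S^d/\Gamma$,

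$$\lambda a^2\ge4(d+3)>\frac{4d(d-1)}{d+2},$$

and $M^2>0$. The tensor modes are a subset of those of the sphere. Collecting all sectors, we obtain the following.

**Result 2.** *For $0\le\Lambda_4<K$, the vacuum of the model (10) has no ghosts and no radion. It has no tachyons if and only if $\lambda_L\ge2K$ for all transverse traceless tensors and $(d+2)\lambda\ge4dK-2(d-2)\Lambda_4$ for all scalar eigenvalues with $\nu>0$. These conditions hold on $S^2,S^3,S^4,S^5$, and on $S^d/\Gamma$ for every odd $d\geq3$.*

## 5 Instability of the other equations of state

We return to the general fluid (3) with the background (7). Because $\bar\varepsilon+\bar p_0=0$, the fluid has no inertia in the background, and its velocity drops out of the linearized equations. We therefore perturb nearby exact solutions that contain a small amount of dust.

Take the metric $-dt^2+f_{ij}dx^idx^j+\sigma'_{mn}dy^mdy^n$. Here $f_{ij}$ has constant curvature $\mathcal K$, and $\sigma'_{mn}$ is a multiple of $\sigma_{mn}$ with Einstein constant $K'$. For fluid and dust at rest, Eq. (1) reads

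$$3\mathcal K+\tfrac d2K'=\kappa(\varepsilon+\hat\rho+\Lambda),\qquad \mathcal K+\tfrac d2K'=\kappa(\Lambda-p_0),\qquad 3\mathcal K+\tfrac{d-2}2K'=\kappa(\Lambda-p_1).$$

Every state $\tau$ near the background thus gives an exact static solution:

$$K'=\frac{\kappa(p_1-3p_0+2\Lambda)}{d+1},\qquad \mathcal K=\kappa(\Lambda-p_0)-\frac d2K',\qquad \hat\rho=\frac{2\mathcal K}{\kappa}-(\varepsilon+p_0). \tag{21}$$

It tends to the background as $\tau\to0$.

We call a fluid *unstable* if solutions (21) with $\hat\rho\ge0$, arbitrarily close to the background or equal to it, have smeared modes whose growth rates stay bounded away from zero. The usual Jeans growth does not count, since its rate vanishes with $\hat\rho$. In particular, the incompressible fluid is not unstable, by Result 1.

Suppose that $\varepsilon+p_0\ne0$ on the solution (21). We use the synchronous gauge comoving with the dust, and measure $\psi$ from $\sigma'_{mn}$. Let all perturbations be proportional to $e^{st}Q$, where $D^iD_iQ=-k^2Q$ and $D_i$ is the covariant derivative of $f_{ij}$. The unknowns are $\psi$, $\delta\tau$, $\delta\hat\rho$, the expansion rate $\theta=\frac12f^{ij}\partial_t\delta f_{ij}$, and $J=(\varepsilon+p_0)D_iu^i$.

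Eqs. (6), (4) and (5), conservation of the dust, and the $R_{tt}$ equation give, in this order,

$$\begin{aligned}
&(s^2+k^2-2K')\psi=\kappa\Sigma\,\delta\tau+\tfrac{\kappa d}{d+2}\,\delta\hat\rho,\\
&s\left[e\,\delta\tau+(\varepsilon+p_1)\psi\right]+(\varepsilon+p_0)\theta+J=0,\\
&sJ=k^2\left[\pi_0\,\delta\tau+(p_0-p_1)\psi\right],\\
&s\,\delta\hat\rho+\hat\rho\,(\theta+s\psi)=0,\\
&s(\theta+s\psi)=-\tfrac{\kappa}{d+2}\left\{\left[(d+1)e+3\pi_0+d\pi_1\right]\delta\tau+(d+1)\,\delta\hat\rho\right\}.
\end{aligned} \tag{22}$$

For $s\neq0$ and $k^2\neq0,3\mathcal K$, any solution of (22) extends to a solution of all the linearized equations. Indeed, $J$ determines a gradient velocity field. Write $\delta f_{ij}=2(\zeta f_{ij}+\xi D_iD_j)Qe^{st}$. We fix $\zeta$ by the $G_{tt}$ equation,

$$2(k^2-3\mathcal K)\zeta+(k^2-K')\psi=\kappa(e\,\delta\tau+\delta\hat\rho),$$

and $\xi$ by $\theta=s(3\zeta-k^2\xi)$.

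Let $\mathcal E_{AB}$ be the residual of the linearized Eq. (1). The condition $\mathcal E_{tt}=0$, together with the first and last equations in (22), gives $\mathcal E_{mn}=0$ and $\mathcal E^i_i=0$. The Bianchi identity then gives $D^i\mathcal E_{it}=0$, so $\mathcal E_{it}=0$, and next $D^j\mathcal E_{ij}=0$. The traceless tensor $(D_iD_j+k^2f_{ij}/3)Q$ has the non-zero divergence $-\frac23(k^2-3\mathcal K)D_iQ$, so $\mathcal E_{ij}=0$ as well.

A non-zero solution is not pure gauge. The quantities $\psi$ and $\delta\tau$ are gauge invariant, and if both vanish then (22) forces the other unknowns to vanish.

The determinant of (22) is a polynomial in $s$ whose coefficients are continuous in $\tau$ and $k^2$. At $\tau=0$, the last two equations contribute a factor $s^2$. Eliminating $J$ from the first three and using (7), we find that the determinant is, up to sign,

$$s^2\left[(s^2+k^2-2K)(es^2+\pi_0k^2)+\Sigma K(s^2-k^2)\right]. \tag{23}$$

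At $k^2=K$ this factorizes as

$$s^2\,(s^2-K)\left[es^2+(\pi_0+\Sigma)K\right]. \tag{24}$$

The root $s=\sqrt K$ does not depend on the equation of state. If $\pi_0=0$ in the background, the polynomial (24) is not identically zero, because $e$ and $\Sigma$ cannot both vanish.

Allowed eigenvalues $k^2$ come arbitrarily close to $K$ as $\mathcal K\to0$. For $\mathcal K>0$ they are $n(n+2)\mathcal K$ with integer $n$, and for $\mathcal K\le0$ bounded eigenfunctions exist for all $k^2>|\mathcal K|$. By Hurwitz's theorem on the zeros of a convergent sequence of analytic functions, any sequence of solutions (21) with $\tau\to0$ and $\varepsilon+p_0\ne0$ therefore has modes with $s\to\sqrt K$.

It remains to check the sign of $\hat\rho$. For $\pi_0=0$, Eq. (21) gives

$$\hat\rho=-\left(e+\frac{d}{d+1}\pi_1\right)\tau+o(\tau). \tag{25}$$

*The case $e\neq0$.* Here $\varepsilon+p_0\neq0$ for all small $\tau\ne0$. Unless $\omega_1=-(d+1)/d$, one sign of $\tau$ gives $\hat\rho>0$, and the fluid is unstable.

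For the exceptional value we perturb the background itself homogeneously. Eq. (4) gives $\kappa\,\delta\varepsilon=-K\psi$, which is also the linearized $G_{tt}$ equation, and the $R_{tt}$ equation fixes the external scale factor. Eq. (6) then yields

$$s^2=\left[2-\frac{d(1+2\omega_1)}{d+2}\right]K .$$

This is positive for all $\omega_1<(d+4)/(2d)$, which includes the exceptional value.

The instability is not confined to short wavelengths. For $\omega_1>-1/2$, the bracket in (23) has a positive root $s^2$ at every $k>0$.

*The case $e=0$.* By (25), $\hat\rho>0$ on the branch $p_1<\bar p_1$. By (9), this is also the branch excited by positive masses. The fluid is therefore unstable unless $\varepsilon+p_0$ vanishes identically on this branch near the background.

If it does vanish, Eqs. (4) and (5) combine into $\partial_\mu p_0+(p_0-p_1)\partial_\mu\psi=0$. Then $p_0=-\varepsilon$ is constant on every solution with $\psi\equiv0$ that stays on this part of the branch. This completes the proof of the following.

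**Result 3.** *Let a one-component fluid (3) produce no fifth force in the weak-field limit. If $e\ne0$ in the background, the fluid is unstable. This includes the model of [8] for every $\omega_1$. If the fluid is not unstable and the fifth force is absent exactly, then $\varepsilon$ and $p_0$ are constant on the near-background states that masses excite, so the fluid is the incompressible one.*

## 6 Conclusion

We have studied a Kaluza-Klein model whose internal space is supported by an incompressible fluid. The model has the three properties obtained in [8]: $\gamma=1$ without a fifth force, no induced pressure in the external space, and an effective tension for pressureless masses. Here they hold in the full non-linear theory, for arbitrary time-dependent smeared matter and any $d\geq2$. They follow from an action and need no adjustment of the equation of state.

For the internal spaces listed in Result 2, which include the original two-sphere, the vacuum is free of ghosts and tachyons at every Kaluza-Klein level. The fine-tuned non-linear fluid, in contrast, has perturbations that grow on the time scale $K^{-1/2}\sim a$. Among one-component perfect fluids, stability and the exact absence of the fifth force single out the incompressible one.

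The results have the following limitations.

- The exact reduction assumes smeared matter, as do [7, 8]. A source localized in $M_d$ also excites the massive modes of Section 4.
- Stability against non-smeared perturbations has been shown only at linear order around the vacuum.
- A small value of $\Lambda_4$ must still be chosen by hand, as in General Relativity.
- The pressure adjusts instantaneously along the internal space, so we propose the model only as a classical one.

The last point is visible in the spectrum. On $S^2$ with $\Lambda_4=0$, the squared mass of the lightest scalar is $12/7$ times that of the first massive graviton. This ratio cannot exceed $4/3$ in a theory with spins up to two, parity-even two-derivative cubic couplings, and a non-zero massive-graviton amplitude growing no faster than the square of the energy [16]. At least one of these assumptions must therefore fail in the present model.
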